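\documentclass{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newcommand{\C}{\mathrm{C}}
\newcommand{\PP}{\mathrm{P}}
\newcommand{\BP}{\mathrm{BPP}}
\newcommand{\F}{\mathbb{F}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{A simple reduction of the halting problem to $\C$-random strings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $R_U$ be the set of strings whose plain Kolmogorov complexity under a decompressor $U$ is at least their length. Milovanov proved that, for some universal $U$, the halting problem is decidable in polynomial time with oracle $R_U$. We give a short self-contained proof. Our reduction is deterministic from the start and needs no derandomization theorem. It reads the input bit by bit and keeps a minimal description of the part read so far. The analysis uses one counting argument and the bound on the number of roots of a polynomial.
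\end{abstract}

\section{Introduction}

The Kolmogorov complexity $\C_U(x)$ is the length of a shortest string from which a decompressor $U$ produces $x$. Strings that cannot be compressed are called random; they form the set
$$R_U := \{x : \C_U(x) \ge |x|\}.$$
What can be computed efficiently with this set as an oracle was studied in~\cite{abk, abkmr}. A natural test case is the halting problem $H$, the set of programs that halt on the empty input.

Kummer~\cite{kum} gave a disjunctive truth-table reduction of $H$ to $R_U$ for every universal $U$. Allender, Buhrman and Kouck\'y~\cite{abk} obtained such a reduction in doubly exponential time for a specially chosen $U$. Allender~\cite{ea} raised the question of polynomial-time reductions, and Milovanov proved the following.

\begin{theorem}[\cite{m24}]
\label{main}
For some universal decompressor $U$ we have $H \in \PP^{R_U}$.
\end{theorem}

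He later showed that $H \notin \PP^{R_U}$ for another universal $U$~\cite{m26}, so a special choice of $U$ is necessary.

The only earlier proof of Theorem~\ref{main} known to us is that of~\cite{m24}. It hashes the input with random matrices, estimates the complexity of the resulting fingerprint, and keeps different kinds of descriptions apart by the parity and prime factors of their lengths. This gives a probabilistic algorithm, which is then derandomized by the theorem $\BP^{R_U} = \PP^{R_U}$ of~\cite{abkmr}. The proof below needs none of these steps.

To see the idea, take a universal $V$ and a constant $c \ge 1$. Put $U(0^c p) := V(p)$, and put $U(1x) := x00$ for $x \in H$. If $\C_V(x00) \ge |x00| - c$, then $x \in H$ exactly when $x00 \notin R_U$. Thus one bit of information can be stored in the oracle next to a nearly incompressible string. With an erasure code we can store a whole string there. The difficulty is that the input $x$ may be highly compressible.

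We therefore replace $x$ by a minimal $V$-description of $x$, which is always nearly incompressible. We find this description one prefix of $x$ at a time. Adding a bit to a prefix changes its complexity by $O(1)$, so a minimal description of one prefix yields an almost minimal description of the next. That description is still nearly incompressible. Hence the oracle can store next to it a shorter description of the same string, if one exists. After following $O(1)$ such pointers we have a minimal description again.

Several ingredients are borrowed. Encoding $H$ by compressing selected nearly random strings is the idea of~\cite{m24}; specially designed decompressors appear already in~\cite{abk}. Lemma~\ref{code} is the powering construction of Alon, Goldreich, H{\aa}stad and Peralta~\cite{aghp}. Lemma~\ref{count} is a standard type of counting argument, also used inside the hashing lemma of~\cite{m24}. Using the oracle to build a random string in small steps goes back to~\cite{bfnv, abkmr}. What we add is the passage from one minimal description to the next along stored pointers.

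Section~\ref{sec_def} fixes notation and Section~\ref{sec_prep} proves the two lemmas just mentioned. The decompressor is built in Section~\ref{sec_un}. Sections~\ref{sec_alg} and~\ref{sec_cor} contain the algorithm and its analysis.

\section{Definitions and basic properties of Kolmogorov complexity}
\label{sec_def}

Strings are binary, juxtaposition denotes concatenation, and logarithms are to base $2$. A \emph{decompressor} is a partial computable function $V$ from strings to strings. If $V(p) = x$, then $p$ is a \emph{description} of $x$. The length of a shortest, or \emph{minimal}, description is $\C_V(x)$. The decompressor $V$ is \emph{universal} if $\C_V(x) \le \C_{V'}(x) + O(1)$ for every decompressor $V'$.

Fix any universal $V$ and write $\C$ for $\C_V$. From now on, descriptions are $V$-descriptions unless stated otherwise. We need three immediate consequences of the definitions (see~\cite{suv}).
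\begin{itemize}
\item $\C(x) \le |x| + O(1)$.
\item Fewer than $2^k$ strings satisfy $\C(x) < k$, and they can be enumerated given $k$.
\item There is an integer $a \ge 1$ such that $|\C(yb) - \C(y)| \le a$ for every string $y$ and every bit $b$.
\end{itemize}
A description $p$ of $y$ is \emph{almost minimal} if $|p| \le \C(y) + 2a$.

\section{Preliminary lemmas}
\label{sec_prep}

For $n \ge 0$ put $t_n := 2\lceil \log (2n+2a) \rceil$. Strings of length $t_n$ will be called \emph{indices}; there are $O((n+a)^2)$ of them. The first lemma provides the erasure code.

\begin{lemma}
\label{code}
Given $n$, one can construct in time polynomial in $n$ linear forms $L_i \colon \F_2^{n+a} \to \F_2$, $i \in \{0,1\}^{t_n}$, such that every $v \ne 0$ satisfies $L_i(v) = 1$ for more than a quarter of the indices $i$.
\end{lemma}

\begin{proof}
Let $s = t_n/2$. Construct the field $F$ of size $2^s$ by exhaustive search for an irreducible polynomial, and identify $F$ with $\F_2^s$ as a vector space. Read an index as a pair $i = (\alpha, \beta) \in F^2$ and set
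$$L_i(v) := \Bigl\langle \sum_{j=0}^{n+a-1} v_j \alpha^j,\ \beta \Bigr\rangle,$$
where the brackets denote the inner product modulo $2$. If $v \neq 0$, the polynomial $\sum_j v_j X^j$ has fewer than $n + a \le |F|/2$ roots. So the sum is nonzero for more than half of all $\alpha$. For each such $\alpha$, the inner product equals $1$ for half of all $\beta$.
\end{proof}

Let $w$ be a string of length $n$. An index $i \in \{0,1\}^{t_n}$ is \emph{$c$-bad} for $w$ if at least one of the two strings $z = wi00$ and $z = wi10$ satisfies $\C(z) < |z| - c$.

\begin{lemma}
\label{count}
There is an integer $c \ge 1$ with the following property. If $w$ is an almost minimal description followed by two arbitrary bits, then less than a quarter of the indices are $c$-bad for $w$.
\end{lemma}

\begin{proof}
For $n \ge 2$ and $c \ge 1$, let $B_{n,c}$ be the set of strings of length $n$ for which at least $2^{t_n - 2}$ indices are $c$-bad. This set can be enumerated given $n$ and $c$. Fewer than $2^{n + t_n + 2 - c}$ strings have complexity below $n + t_n + 2 - c$, and different pairs $(w,i)$ give different strings $z$. Hence $|B_{n,c}| < 2^{n - c + 4}$.

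Suppose that $w \in B_{n,c}$ consists of an almost minimal description $p$ and two more bits. Write down $c$ in a self-delimiting code of $2\log c + O(1)$ bits, followed by the position of $w$ in the enumeration of $B_{n,c}$, using exactly $n - c + 4$ bits for the position. From this string we can compute $c$, then $n$, then $w$, and finally $V(p)$. Therefore
$$n - 2 - 2a \;\le\; \C(V(p)) \;\le\; n - c + 2\log c + O(1),$$
where the $O(1)$ term does not depend on $w$, $n$ or $c$. For a large enough constant $c$ this is impossible.
\end{proof}

\section{Definition of the universal decompressor $U$}
\label{sec_un}

We first say what the oracle will store. Fix a computable enumeration of the domain of $V$. For $p$ in this domain and a bit $b$, define:
\begin{itemize}
\item $f(p0b)$ is the first enumerated $q$ with $V(q) = V(p)b$ and $|q| \le |p| + a$;
\item $f(p10)$ is the first enumerated $q$ with $V(q) = V(p)$ and $|q| < |p|$;
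\item $f(p11)$ is the empty string, provided that $V(p) \in H$.
\end{itemize}
In all other cases, including those where no suitable $q$ exists, $f$ is undefined. Since $H$ is enumerable, $f$ is partial computable. If $f(w)$ is defined, then $|f(w)| < |w| + a$, so we can pad it to a vector
$$u_w := f(w)\,1\,0\ldots0 \in \F_2^{|w|+a},$$
from which $f(w)$ is easily recovered.

Take $c$ from Lemma~\ref{count}. The decompressor $U$ has two rules, and is undefined where neither applies:
\begin{enumerate}
\item $U(0^c p) := V(p)$;
\item $U(1wi) := w\,i\,L_i(u_w)\,0$, if $|i| = t_{|w|}$ and $f(w)$ is defined.
\end{enumerate}
Here $L_i$ is the form from Lemma~\ref{code} for $n = |w|$. Because $n + t_n$ is strictly increasing in $n$, a string splits as $wi$ with $|i| = t_{|w|}$ in at most one way. So $U$ is well defined and computable, and it is universal by the first rule.

The second rule always outputs a string one bit longer than its input. Consequently, for $z = wib0$ with $|i| = t_{|w|}$ and $b$ a bit,
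\begin{equation}
\label{nonrandom}
z \notin R_U \iff \C(z) < |z| - c \ \text{ or } \ \bigl(f(w) \text{ is defined and } b = L_i(u_w)\bigr).
\end{equation}

\begin{lemma}
\label{read}
There is a deterministic polynomial-time procedure with oracle $R_U$ that, given an almost minimal description followed by two bits, decides whether $f$ is defined on this string and, if so, outputs its value.
\end{lemma}

\begin{proof}
Let $w$ be the given string. Query $wib0$ for all indices $i$ and both bits $b$. Whenever $wib0 \in R_U$, write down the equation
$$L_i(v) = 1 - b$$
in the unknown $v \in \F_2^{|w|+a}$. Solve the resulting system by Gaussian elimination. Call an index \emph{good} if it is not $c$-bad for $w$. By Lemma~\ref{count}, more than three quarters of the indices are good.

Suppose that $f(w)$ is undefined. By~\eqref{nonrandom}, a good index contributes both $L_i(v) = 0$ and $L_i(v) = 1$. So the system has no solution.

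Suppose that $f(w)$ is defined. By~\eqref{nonrandom}, $wib0 \in R_U$ implies $b \ne L_i(u_w)$, so $u_w$ satisfies all the equations. Also by~\eqref{nonrandom}, every good index contributes the equation $L_i(v) = L_i(u_w)$. Thus any solution $v$ has $L_i(v - u_w) = 0$ for more than three quarters of the indices, and Lemma~\ref{code} gives $v = u_w$. So $u_w$ is the unique solution, and we read $f(w)$ from it.
\end{proof}

\section{Algorithm}
\label{sec_alg}

On input $x = x_1 \ldots x_l$, the algorithm proceeds as follows. It evaluates $f$, and tests whether $f$ is defined, by the procedure of Lemma~\ref{read}.
\begin{enumerate}
\item Let $p$ be a fixed minimal description of the empty string.
\item For $j = 1, \ldots, l$:
  \begin{enumerate}
  \item replace $p$ by $f(p0x_j)$;
  \item while $f(p10)$ is defined, replace $p$ by $f(p10)$.
  \end{enumerate}
\item Accept if and only if $f(p11)$ is defined.
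\end{enumerate}

\section{Correctness}
\label{sec_cor}

\begin{proof}[Proof of Theorem~\ref{main}]
We have seen that $U$ is universal. We show by induction on $j$ that after $j$ rounds $p$ is a minimal description of $x_1 \ldots x_j$, and that $p$ is almost minimal at all times. The latter ensures that Lemma~\ref{read} applies to every evaluation of $f$. For $j = 0$ the claim holds by step~1.

Let $p$ be a minimal description of $y = x_1 \ldots x_{j-1}$, and let $b = x_j$. Since $\C(yb) \le |p| + a$, the value $q = f(p0b)$ is defined. It is a description of $yb$, and it is almost minimal because
$$|q| \le \C(y) + a \le \C(yb) + 2a.$$
Each replacement in step~2(b) gives a strictly shorter description of $yb$, which is again almost minimal. So the loop ends after at most $2a$ replacements. It ends only when no shorter description exists, that is, when $p$ is minimal. This completes the induction.

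In step~3 we therefore have $V(p) = x$, and $f(p11)$ is defined exactly when $x \in H$.

Finally, $f$ is evaluated at most $(2a+2)l + 1$ times. Each time, $p$ is an almost minimal description of a prefix of $x$, so $|p| \le l + O(1)$. By Lemma~\ref{read}, the total running time is polynomial in $l$.
\end{proof}

The reduction makes $O(l^3)$ queries, each of length at most $l + O(\log l)$. Along the way it finds a minimal $V$-description of $x$. So for every universal $V$ there is a universal $U$ such that minimal $V$-descriptions, and hence the function $\C_V$, are computable in polynomial time with oracle $R_U$.

\end{document}
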